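\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\pa{\partial}
\newcommand\CI{\mathcal{C}^{\infty}}
\newcommand\cC{\mathcal{C}}
\newcommand\cU{\mathcal{U}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\inj{\operatorname{inj}}
\newcommand\conj{\operatorname{conj}}
\newcommand\Fcb{\operatorname{Fcb}}

\begin{document}

\title[Compactness via the short time wave trace]{Compactness of relatively
isospectral sets of surfaces via the short time wave trace}
\author{Claude}
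\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Albin, Aldana and Rochon for
relatively isospectral surfaces with funnels, cusps and boundary. Replacing the
ends by fixed caps does not change the relative wave trace for a short time. We
show that this short time is enough, by adapting an argument of Li, Wu and Zhou
for closed three-manifolds. The proof uses neither determinants nor any earlier
isospectral compactness theorem, and it applies to arbitrary complete ends.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The spectrum of the Laplacian does not determine a metric, but it can confine the
metric to a compact set. Melrose \cite{Mel83} proved a result of this kind for
plane domains, and Osgood, Phillips and Sarnak \cite{OPS88} showed that
isospectral sets of closed surfaces are compact in the $\CI$ topology. The heat
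invariants are not enough for this, because they do not prevent the injectivity
radius from tending to zero. In \cite{OPS88} the missing control comes from
uniformization and the determinant of the Laplacian.

On a non-compact surface one must first decide what replaces the eigenvalues.
Hassell and Zelditch \cite{HZ99} used the scattering phase of an exterior domain.
Resonances were used by Borthwick, Judge and Perry \cite{BJP03} and by Borthwick
and Perry \cite{BP11} for surfaces with hyperbolic funnels, and by Aldana
\cite{Ald10} for surfaces with cusps. Albin, Aldana and Rochon \cite{AAR15} then
proposed a condition on the relative heat trace, which we now recall.

In this paper a \emph{surface} is a smooth Riemannian surface, complete as a
metric space, with compact and possibly empty boundary. It need not be orientable
or connected. Its Laplacian is the nonnegative one, with Dirichlet boundary
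condition. The funnel-cusp-boundary ($\Fcb$) surfaces of \cite{AAR15}, whose
finitely many ends are conformally compact or asymptotic to cusps, are examples.

\begin{definition}
Let $(M_i,g_i)$ be surfaces and $K_i\subset M_i\setminus\pa M_i$ compact sets whose
complements are all isometrically identified with one Riemannian manifold
$\cU_\infty$. Extend operators on $L^2(M_i)$ and $L^2(M_j)$ by zero to
$L^2(K_i)\oplus L^2(K_j)\oplus L^2(\cU_\infty)$. The surfaces are
\textbf{isospectral relative to $\cU_\infty$} if
\begin{equation}\label{iso}
   \Tr\big(e^{-t\Delta_i}-e^{-t\Delta_j}\big)=0
   \quad\text{for all } i,j \text{ and all } t>0 .
\end{equation}
\end{definition}

Our purpose is to give a short proof of the main theorem of \cite{AAR15}, in the
following form.

\begin{maintheorem}\label{main}
Let $(M_i,g_i)$ be a sequence of surfaces, for instance $\Fcb$-surfaces, that are
isospectral relative to $\cU_\infty$. Let $F$ be either
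\begin{itemize}
\item[(a)] any subset of $\cU_\infty$ that is closed in $M_1$, or
\item[(b)] all of $\cU_\infty$, provided that the $K_i$ are smooth domains and
$\inf_i d_{g_i}(x,y)>0$ for any two distinct points $x,y$ of their common boundary.
\end{itemize}
Then there exist a surface $(M,g_\infty)$, a subsequence $(M_{i_k},g_{i_k})$ and
diffeomorphisms $\phi_k:M\to M_{i_k}$ such that
\[
   \phi_k\circ\phi_l^{-1}\big|_F=\Id\ \text{ for all } k,l,
   \qquad \phi_k^*g_{i_k}\longrightarrow g_\infty\ \text{ in } \CI .
\]
Outside a fixed compact subset of $M$, the metrics $\phi_k^*g_{i_k}$ all equal
$g_\infty$.
\end{maintheorem}

In \cite{AAR15} the diffeomorphisms are normalized on $\cU_\infty$ with no proviso.
This has to be read as allowing $\cU_\infty$ to shrink, which does not affect
\eqref{iso}: Remark~\ref{sharp} gives $\Fcb$-surfaces for which the normalization is
otherwise impossible. Case (a) says that an arbitrarily small shrinking always
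suffices. Case (b) says that for smooth $K_i$ none is needed, under a condition that
is also necessary along the subsequence. For $\cU_\infty=\emptyset$ one recovers the
theorem of \cite{OPS88}.

The proof in \cite{AAR15} fills in the cusps and opens the boundary circles into
funnels by conformal deformations. Uniform heat kernel estimates along these
degenerating families, together with a Polyakov formula, show that the relative
determinant is preserved. The compactness theorems of \cite{BP11} and \cite{OPS88}
are then applied.

Here we cut off the ends and glue in fixed discs. By finite propagation speed, the
resulting closed surfaces have the same wave trace on a fixed interval
$(-\tau,\tau)$ (\S\ref{s:cap}). A shortest geodesic loop produces a singularity of
the wave trace if it is shorter than the conjugate radius (\S\ref{s:wave}), and the
heat invariants force this to be the case when the injectivity radius is small
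(\S\ref{s:curv} and \S\ref{s:cpt}). Since the common wave trace is smooth for small
$t>0$, the injectivity radius cannot be small, and compactness follows.

This way of bounding the injectivity radius is due to Li, Wu and Zhou \cite{LWZ26}.
They combined it with a theorem of Anderson \cite{And91} to prove that isospectral
sets of closed three-manifolds are compact. Proposition~\ref{sing},
Lemma~\ref{curv} and the rescaling in Theorem~\ref{closed} are two-dimensional
versions of their steps, and we prove them in full. The first is easier for
surfaces, where the wave kernel is a function and can be bounded below pointwise.
What we add is that the argument needs the wave trace only on an arbitrarily short
fixed interval, and that this information, unlike the spectrum or the determinant,
is unchanged when the ends are discarded.

The results quoted without proof are classical, and are stated where they are used.
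The main ones are Krein's trace formula, the Hadamard parametrix, the form of the
leading term of the heat invariants, and Cheeger--Gromov compactness.

\section{Capping the ends}\label{s:cap}

Let $(M_i,g_i)$ be isospectral relative to $\cU_\infty$, and let $r$ be the distance
to $K_i$ in $M_i$. By completeness, the sets $\{r\le a\}$ are compact. Also by
completeness, for $x\in\cU_\infty$ the number $r(x)$ is the infimum of the lengths
of the paths $[0,1)\to\cU_\infty$ that start at $x$ and have no limit in
$\cU_\infty$. Thus $r|_{\cU_\infty}$ does not depend on $i$. Fix $\tau>0$ such that
$r>2\tau$ on $\pa M_i$.

We first extend \eqref{iso} from Gaussians to other functions. Trace class
statements of this type go back to Bunke \cite{Bun92} and Carron \cite{Car02}.

\begin{lemma}\label{krein}
If $f$ is an even Schwartz function on $\bbR$, then
$f(\sqrt{\Delta_i})-f(\sqrt{\Delta_j})$ is trace class and has trace zero.
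\end{lemma}

\begin{proof}
Let $R_i=(1+\Delta_i)^{-1}$. Suppose that $P$ is a differential operator of order at
most one, with coefficients compactly supported in $M_i\setminus\pa M_i$. By elliptic
regularity, $PR_i^2$ maps $L^2$ boundedly to $H^3$ functions supported in a fixed
compact set. As the dimension is two, $PR_i^2$ is trace class. Taking adjoints, so
is $R_i^2P$.

Choose $\chi\in\CI(\cU_\infty)$ equal to $0$ for $r\le\tau/2$ and to $1$ for
$r\ge\tau$. Multiplication by $\chi$ maps the domain of $\Delta_i$ into that of
$\Delta_j$, and $\chi R_i-R_j\chi=R_j[\Delta,\chi]R_i$. Hence
\[
  R_i^3-R_j^3=(1-\chi)R_i^3-R_j^3(1-\chi)
      +\sum_{a=1}^3R_j^{a}\,[\Delta,\chi]\,R_i^{4-a},
\]
and every term on the right is trace class.

We use Krein's trace formula \cite[Chapter~8]{Yaf92}. It states that if $A,B$ are
self-adjoint with spectra in $[0,1]$ and $A-B$ is trace class, then there is
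$\xi\in L^1(0,1)$ such that, for all $\varphi\in\CI([0,1])$, the operator
$\varphi(A)-\varphi(B)$ is trace class with trace $\int_0^1\varphi'\xi$. Take
$A=R_i^3$, $B=R_j^3$ and
\[
   \varphi(x)=f\big((x^{-1/3}-1)^{1/2}\big),\qquad \varphi(0)=0 .
\]
This function is smooth at $1$ because $f$ is even, and at $0$ because $f$ is
Schwartz. We have $\varphi(A)-\varphi(B)=f(\sqrt{\Delta_i})-f(\sqrt{\Delta_j})$. For
$f(\mu)=e^{-t\mu^2}$, the hypothesis \eqref{iso} becomes
\[
   \int_0^\infty e^{-t\lambda}\,\xi\big((1+\lambda)^{-3}\big)\,d\lambda=0
   \quad\text{for all } t>0 .
\]
The Laplace transform is injective, so $\xi=0$ and the trace vanishes for every $f$.
\end{proof}

Choose a compact smooth domain $X_1\subset M_1\setminus\pa M_1$ containing
$\{r\le2\tau\}$ in its interior. Then $X_i=K_i\cup(X_1\setminus K_1)$ is such a
domain in $M_i$. Glue a closed disc to each boundary circle of $X_i$ and extend the
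metric smoothly over the union $D$ of these discs, in the same way for all $i$. This
gives closed surfaces
\[
    (N_i,h_i),\qquad N_i=X_i\cup D,
\]
for which the Riemannian manifold $W=N_i\setminus K_i$ does not depend on $i$.

The \emph{wave trace} of a closed surface $N$ is the even tempered distribution
$w_N(t)=\Tr\cos(t\sqrt\Delta)$. That is, for an even Schwartz function $\beta$,
\begin{equation}\label{wdef}
   \langle w_N,\beta\rangle=\Tr\widehat\beta(\sqrt\Delta),\qquad
   \widehat\beta(\sqrt\Delta)=\int_\bbR\beta(t)\cos(t\sqrt\Delta)\,dt .
\end{equation}

\begin{proposition}\label{cap}
The wave traces of the surfaces $N_i$ agree on $(-\tau,\tau)$.
\end{proposition}

\begin{proof}
Let $\beta\in\CI_c(-\tau,\tau)$ be even. By finite propagation speed (see
\cite{CGT82}), $\widehat\beta(\sqrt\Delta)u$ is supported in the open
$\tau$-neighborhood of the support of $u$, and depends only on $u$ and the metric
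there. Extending operators by zero as before, consider
\[
   \widehat\beta(\sqrt{\Delta_i})-\widehat\beta(\sqrt{\Delta_j})
   \qquad\text{and}\qquad
   \widehat\beta(\sqrt{\Delta_{N_i}})-\widehat\beta(\sqrt{\Delta_{N_j}}).
\]
Both annihilate the functions that vanish on $\{r\le\tau\}$, because the
corresponding waves do not reach $K_i$ or $K_j$. They agree on the functions
supported in $\{r\le\tau\}$, because those waves do not leave $X_i$ or $X_j$. So the
two operators have the same trace. The first trace is zero by Lemma~\ref{krein},
and the second is $\langle w_{N_i}-w_{N_j},\beta\rangle$.
\end{proof}

\section{Short time behavior of the wave trace}\label{s:wave}

In this section $(N,h)$ is one fixed closed surface, and all constants may depend on
it. Let $\inj(N)$ and $\conj(N)$ be its injectivity and conjugate radii, and let
$\ell=\ell(N)>0$ be the length of a shortest nonconstant geodesic loop. In general,
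the contributions of different geodesics to $w_N$ might cancel. Following
\cite{LWZ26}, we show that they cannot cancel at time $\ell$ if $\ell<\conj(N)$,
because they all have the same sign.

\begin{proposition}\label{sing}
The wave trace $w_N$ is smooth for $0<t<\min(\ell,\conj(N))$. If $\ell<\conj(N)$,
then $w_N$ is not smooth on any neighborhood of $\ell$.
\end{proposition}

\begin{proof}
Let $S(t)=\sin(t\sqrt\Delta)/\sqrt\Delta$. The distribution $\sigma(t)=\Tr S(t)$
satisfies $\sigma'=w_N$, so it suffices to prove both claims for $\sigma$.

Fix $0<T<\conj(N)$ and let $B_x=\{v\in T_xN:|v|<T\}$. The map
$(x,v)\mapsto(x,\exp_xv)$ is a local diffeomorphism near the compact set
$\{|v|\le T\}\subset TN$, so its fibers in this set have bounded cardinality. Give
$B_x$ the metric $\exp_x^*h$, for which $v$ is a system of normal coordinates, and
let $\Delta_v$ be its Laplacian. With $\Theta(x,v)>0$ the Jacobian of $\exp_x$ at
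$v$, define smooth functions of $(x,v)$ by
\[
   u_0=\frac1{2\pi\sqrt\Theta},\qquad
   u_j(x,v)=-\frac{u_0(x,v)}{4j-2}\int_0^1s^{j-1}\,
          \frac{\Delta_vu_{j-1}}{u_0}(x,sv)\,ds .
\]
For $J\ge3$, the Hadamard parametrix \cite[\S17.4]{Hor85} is the locally integrable
function
\[
   H(t,x,v)=\mathbf 1_{\{t>|v|\}}\sum_{j=0}^Ju_j(x,v)\,(t^2-|v|^2)^{j-\frac12}.
\]
On $\bbR\times B_x$ it satisfies
\[
   (\pa_t^2+\Delta_v)H=\delta_{(0,0)}
      +\mathbf 1_{\{t>|v|\}}\,(\Delta_vu_J)\,(t^2-|v|^2)^{J-\frac12},
\]
and the last term is of class $\cC^{J-1}$ in $(t,x,v)$.

We now sum over geodesics, as in \cite{Ber77}. For $t<T$ the support of
$H(t,x,\cdot)$ is compact in $B_x$, and $\exp_x:B_x\to N$ is a local isometry.
Therefore
\[
   G(t,x,y)=\sum_{v\in B_x,\ \exp_xv=y}H(t,x,v)
   \qquad\text{satisfies}\qquad
   (\pa_t^2+\Delta_y)G=\delta_{(0,x)}+Q,
\]
where $Q\in\cC^{J-1}((-\infty,T)\times N\times N)$, and $G$ and $Q$ vanish for
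$t\le0$. By Duhamel's formula, the kernel of $S(t)$ for $0<t<T$ is $G-E$, where
\[
    E(t,x,\cdot)=\int_0^tS(s)\,Q(t-s,x,\cdot)\,ds .
\]
The operator $S(s)$ has norm at most $s$ on the Sobolev space
$H^2(N)\subset\cC^0(N)$. Hence $\pa_t^aE$ is continuous in $(t,x,y)$ for $a\le J-3$.

After integration against a test function of $t\in(0,T)$, each of the kernels of
$S$, $G$ and $E$ is continuous in $(x,y)$, so we may integrate over the diagonal.
The vectors $v=0$ contribute $\sum_jt^{2j-1}\int_Nu_j(x,0)\,dx$, which is smooth for
$t>0$. Thus
\begin{equation}\label{loops}
   \sigma-L\in\cC^{J-3}(0,T),\qquad\text{where}\quad
   L(t)=\int_N\ \sum_{0\ne v\in B_x,\ \exp_xv=x}H(t,x,v)\,dx .
\end{equation}
The locally integrable function $L$ vanishes for $t\le\ell$. Since $J$ and $T$ are
arbitrary, this proves the first claim.

For the second claim take $T>\ell$ and $J=5$. If $\sigma$ were smooth near $\ell$,
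then by \eqref{loops} the function $L$ would agree almost everywhere near $\ell$ with
a $\cC^2$ function vanishing for $t\le\ell$. Such a function is $o((t-\ell)^2)$. It
is therefore enough to find $c>0$ such that
\begin{equation}\label{lower}
     L(t)\ge c\,(t-\ell)^2\quad\text{for all small } t-\ell>0 .
\end{equation}
Only vectors with $\ell\le|v|<t$ contribute to $L(t)$. When $t-\ell$ is small, all of
them satisfy
\[
    H(t,x,v)=(t^2-|v|^2)^{-\frac12}\big(u_0(x,v)+O(t-\ell)\big)\ge1,
\]
since $u_0$ has a positive lower bound. So $L(t)$ is at least the area of the set of
base points of nonconstant geodesic loops of length less than $t$. Choose
$(x_0,v_0)$ with $\exp_{x_0}v_0=x_0$ and $|v_0|=\ell$. As $\ell<\conj(N)$, the
implicit function theorem gives a smooth vector field $v(x)$ near $x_0$ with
$v(x_0)=v_0$ and $\exp_xv(x)=x$. Then $0<|v(x)|\le\ell+C\,d(x,x_0)$, so the set in
question contains the ball of radius $(t-\ell)/C$ about $x_0$. This proves
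\eqref{lower}.
\end{proof}

\section{Estimates for the curvature}\label{s:curv}

The heat invariants of a closed surface $N$ with Gauss curvature $\kappa$ are defined
by
\[
    \Tr e^{-t\Delta}\sim\sum_{k\ge0}a_k\,t^{k-1},\qquad t\to0^+ .
\]
The area is $4\pi a_0$, and replacing the metric $h$ by $\rho^{-2}h$ replaces $a_k$
by $\rho^{2k-2}a_k$. We need two standard facts. The first \cite{Gil88,BGO90} is
that for $m\ge0$
\begin{equation}\label{gilkey}
    a_{m+2}=c_m\|\nabla^m\kappa\|_2^2+\int_Nq_m .
\end{equation}
Here $c_m\neq0$ is a universal constant, and $q_m$ is a universal linear combination
of complete contractions of tensors
\begin{equation}\label{monomial}
   \nabla^{j_1}\kappa\otimes\dots\otimes\nabla^{j_p}\kappa,
   \qquad p\ge3,\qquad j_1+\dots+j_p=2(m+2-p).
\end{equation}
In particular $q_0=0$. The second is Hamilton's interpolation inequality
\cite[\S12]{Ham82}: for $n\ge1$ and $0\le j\le n$,
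\begin{equation}\label{interp}
   \|\nabla^j\kappa\|_{2n/j}\le
      C(n)\,\|\kappa\|_\infty^{1-j/n}\,\|\nabla^n\kappa\|_2^{j/n},
\end{equation}
with a constant that does not depend on the closed surface.

\begin{lemma}\label{curv}
For each $m\ge0$ there is a universal constant $C_m$ such that every closed surface
with $|\kappa|\le1$ and $\inj\ge1$ satisfies
\[
    \|\nabla^m\kappa\|_\infty^2\le C_m\sum_{k=2}^{m+4}|a_k| .
\]
\end{lemma}

\begin{proof}
Consider the integral of a contraction of \eqref{monomial}, and put $n=m+2-p$, so
that $0\le n<m$. There are $2n$ derivatives in all, so after integrating by parts we
may assume that no factor carries more than $n$ of them. If $n\ge1$, H\"older's
inequality with exponents $2n/j_1,\dots,2n/j_p$, together with \eqref{interp} and
$|\kappa|\le1$, bounds the integral by $C\|\nabla^n\kappa\|_2^2$. If $n=0$, the same
bound holds because $|\kappa|^p\le\kappa^2$. By \eqref{gilkey} and induction on $m$,
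\begin{equation}\label{L2}
    \|\nabla^m\kappa\|_2^2\le C_m'\sum_{k=2}^{m+2}|a_k| .
\end{equation}

By Rauch's comparison theorem, normal coordinates make each unit ball $B$ uniformly
bi-Lipschitz to the Euclidean unit disc. Hence the embeddings
$W^{1,2}(B)\subset L^4(B)$ and $W^{1,4}(B)\subset L^\infty(B)$ hold for functions,
with universal constants. By Kato's inequality $|d|Y||\le|\nabla Y|$, every smooth
tensor $Y$ satisfies
\[
   \|Y\|_{L^\infty(B)}\le C\big(\|Y\|_{L^4(B)}+\|\nabla Y\|_{L^4(B)}\big)
      \le C'\sum_{j=0}^2\|\nabla^jY\|_{L^2(B)} .
\]
Take $Y=\nabla^m\kappa$ and use \eqref{L2}.
\end{proof}

\section{Compactness of relatively isospectral sequences}\label{s:cpt}

The last two sections give a compactness theorem for closed surfaces whose hypothesis
is exactly what Proposition~\ref{cap} provides.

\begin{theorem}\label{closed}
Let $(N_i,h_i)$ be closed surfaces whose wave traces agree on an interval
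$(-\tau,\tau)$. Then there exist a closed surface $(N,h)$, a subsequence, and
diffeomorphisms $\psi_k:N\to N_{i_k}$ such that $\psi_k^*h_{i_k}\to h$ in $\CI$.
\end{theorem}

\begin{proof}
By \eqref{wdef}, $\Tr e^{-s\Delta}$ is the pairing of the wave trace with
$(4\pi s)^{-1/2}e^{-t^2/4s}$. On $|t|\ge\tau/2$ this Gaussian is $O(s^\infty)$ in
every Schwartz seminorm as $s\to0$. So the $N_i$ all have the same heat invariants
$a_k$. By Proposition~\ref{sing} applied to $N_1$, we may decrease $\tau$ so that
the common wave trace is smooth on $(0,\tau)$.

Fix $i$, let $\kappa$ be the curvature of $N_i$, and set
\[
    \rho=\min\big(1,\ \inj(N_i),\ \|\kappa\|_\infty^{-1/2}\big).
\]
Lemma~\ref{curv} with $m=0$ applies to the metric $\rho^{-2}h_i$, whose curvature is
$\rho^2\kappa$ and whose heat invariants are $\rho^{2k-2}a_k$. Since $\rho\le1$, it
gives
\[
    \rho^2\|\kappa\|_\infty\le A\rho
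\]
with a constant $A\ge1$ independent of $i$.

Suppose that $\rho<1/A$. Then $\rho<1$ and $\rho<\|\kappa\|_\infty^{-1/2}$, so
$\rho=\inj(N_i)$. By Rauch's theorem,
$\conj(N_i)\ge\pi\|\kappa\|_\infty^{-1/2}>\pi\rho$. Klingenberg's lemma
\cite{Kli59}, which states that $\inj=\min(\conj,\ell/2)$ on a closed manifold, then
gives
\[
    \ell(N_i)=2\rho<\conj(N_i).
\]
By Proposition~\ref{sing}, the wave trace of $N_i$ is singular at $2\rho$, and hence
$2\rho\ge\tau$.

In all cases, therefore, $\rho\ge\rho_0:=\min(1/A,\tau/2)$. Lemma~\ref{curv}, applied
to $\rho_0^{-2}h_i$, now bounds each covariant derivative of the curvature uniformly
in $i$. The injectivity radii are at least $\rho_0$ and the areas are equal, so the
number of components of $N_i$ and their diameters are bounded. The Cheeger--Gromov
theorem \cite[Theorem~2.3]{Ham95} says that a sequence of closed manifolds with these
bounds has a subsequence converging in $\CI$ after pullback by diffeomorphisms.
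\end{proof}

To put the ends back, we must correct the diffeomorphisms on the part that the
surfaces have in common.

\begin{lemma}\label{adjust}
Let $\gamma_k\to h$ be a $\CI$-convergent sequence of metrics on a closed surface
$N$. Let $Z$ be a compact surface and $e_k:Z\to(N,\gamma_k)$ Riemannian isometric
embeddings such that $\inf_kd_{\gamma_k}(e_k(x),e_k(y))>0$ whenever $x\ne y$. Then,
along a subsequence, there are an embedding $e:Z\to N$ and diffeomorphisms $\theta_k$
of $N$ with $\theta_k\circ e=e_k$ and $\theta_k\to\Id$ in $\CI$.
\end{lemma}

\begin{proof}
The differentials $de_k$ are uniformly bounded. A local isometry preserves the
Levi-Civita connection, so in local coordinates
\begin{equation}\label{christoffel}
   \pa_a\pa_be_k^c=\Gamma_{ab}^d(Z)\,\pa_de_k^c
       -\big(\Gamma^c_{pq}(\gamma_k)\circ e_k\big)\,\pa_ae_k^p\,\pa_be_k^q .
\end{equation}
By induction, all derivatives of the $e_k$ are uniformly bounded. A subsequence thus
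converges in $\CI$ to an isometric immersion $e:Z\to(N,h)$. The hypothesis on
distances makes $e$ injective, so $e$ is a diffeomorphism onto a compact smooth
domain.

For large $k$, write $e_k\circ e^{-1}(y)=\exp_yV_k(y)$, using the exponential map of
$h$, with vector fields $V_k\to0$ in $\CI(e(Z))$. There is a continuous linear
extension operator from $\CI(e(Z))$ to $\CI(N)$ \cite{See64}, so the $V_k$ extend to
vector fields on $N$ tending to zero in $\CI$. The maps $\theta_k(y)=\exp_yV_k(y)$
tend to the identity in $\CI$, and so are diffeomorphisms for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N_i=X_i\cup D$ and $W=N_i\setminus K_i$ be as in \S\ref{s:cap}.
Proposition~\ref{cap} and Theorem~\ref{closed} give diffeomorphisms
$\psi_k:N\to N_{i_k}$ with $\gamma_k:=\psi_k^*h_{i_k}\to h$.

In case (a), the set $(F\cap X_1)\cup D$ is compact in $W$. Let $Z\subset W$ be a
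compact smooth domain containing it in its interior. In case (b), let $Z$ be the
closure of $W$ in $N_i$. This is the metric completion of $W$, so it does not depend
on $i$, and the identifications are smooth up to the boundary by
\eqref{christoffel}. In both cases we have isometric inclusions $\iota_i:Z\to N_i$.

For distinct $x,y\in Z$, the distance from $x$ to $y$ in $N_i$ has a positive lower
bound independent of $i$. If $x\in W$, this holds because a path from $x$ to $y$ must
leave a fixed small compact ball about $x$ in $W$, and likewise if $y\in W$. If $x$
and $y$ both lie on $\pa K_i$, it follows from the assumption in (b), because a path
from $x$ of length less than $2\tau$ stays in $X_i$.

We can therefore apply Lemma~\ref{adjust} to $e_k=\psi_k^{-1}\circ\iota_{i_k}$. After
passing to the subsequence and relabeling, we have
$\psi_k\circ\theta_k\circ e=\iota_{i_k}$ for all $k$. The diffeomorphisms
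\[
    \phi_k=(\psi_k\circ\theta_k)\circ(\psi_1\circ\theta_1)^{-1}:
        N_{i_1}\longrightarrow N_{i_k}
\]
are thus the identity on $Z$. Since $\theta_k^*\gamma_k\to h$, the metrics
$\phi_k^*h_{i_k}$ converge in $\CI$ to a metric on $N_{i_1}$.

As $Z$ contains a neighborhood of $D$, each $\phi_k$ restricts to a diffeomorphism
$X_{i_1}\to X_{i_k}$ that is the identity near the boundary. Extend it by the
identity to a diffeomorphism from $M=M_{i_1}$ to $M_{i_k}$. The extension is the
identity on $F$. The metrics $\phi_k^*g_{i_k}$ converge in $\CI$ on $X_{i_1}$, and
they equal $g_{i_1}$ near $\pa X_{i_1}$ and outside $X_{i_1}$. Their limit is the
required metric $g_\infty$.
\end{proof}

\begin{remark}\label{sharp}
Suppose that the conclusion of Theorem~\ref{main} holds with $F=\cU_\infty$. The
metrics $\phi_k^*g_{i_k}$ are uniformly equivalent, so the distance functions
$d_{g_{i_k}}$ are uniformly equivalent on $\cU_\infty$. In particular, the condition
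on distances in (b) is necessary along the subsequence.

This can fail even when $\cU_\infty$ is a collar of the boundary. Let every $M_i$ be
the flat cylinder $[-3,3]_s\times(\bbR/2\pi\bbZ)_\vartheta$, and let
\[
   K_i=\{\cos(\vartheta-\alpha_i)-1\le s\le\cos\vartheta\},
   \qquad 0<\alpha_i<\tfrac\pi3,\quad \alpha_i\to\tfrac\pi3 .
\]
Each $K_i$ is a smooth annulus, whose least width in the $s$ direction is
$1-2\sin(\alpha_i/2)$. The complements $M_i\setminus K_i$ are identified by rotating
the lower component. The $M_i$ are compact and isometric, so \eqref{iso} holds. But
the distance in $M_i$ between the two components of $\cU_\infty$ is positive and
tends to zero. Hence no subsequence can be normalized on all of $\cU_\infty$.
\end{remark}

\begin{thebibliography}{LWZ26}

\bibitem[AAR15]{AAR15}
P.~Albin, C.~L. Aldana, and F.~Rochon.
\newblock Compactness of relatively isospectral sets of surfaces via conformal
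surgeries.
\newblock {\em J. Geom. Anal.}, 25:1185--1210, 2015. arXiv:1206.6077.

\bibitem[Ald10]{Ald10}
C.~L. Aldana.
\newblock Isoresonant conformal surfaces with cusps and boundedness of the relative
determinant.
\newblock {\em Comm. Anal. Geom.}, 18:1009--1048, 2010.

\bibitem[And91]{And91}
M.~T. Anderson.
\newblock Remarks on the compactness of isospectral sets in low dimensions.
\newblock {\em Duke Math. J.}, 63:699--711, 1991.

\bibitem[B\'er77]{Ber77}
P.~H. B\'erard.
\newblock On the wave equation on a compact Riemannian manifold without conjugate
points.
\newblock {\em Math. Z.}, 155:249--276, 1977.

\bibitem[BG{\O}90]{BGO90}
T.~P. Branson, P.~B. Gilkey, and B.~{\O}rsted.
\newblock Leading terms in the heat invariants.
\newblock {\em Proc. Amer. Math. Soc.}, 109:437--450, 1990.

\bibitem[BJP03]{BJP03}
D.~Borthwick, C.~Judge, and P.~A. Perry.
\newblock Determinants of Laplacians and isopolar metrics on surfaces of infinite
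area.
\newblock {\em Duke Math. J.}, 118:61--102, 2003.

\bibitem[BP11]{BP11}
D.~Borthwick and P.~A. Perry.
\newblock Inverse scattering results for manifolds hyperbolic near infinity.
\newblock {\em J. Geom. Anal.}, 21:305--333, 2011. arXiv:0906.0542.

\bibitem[Bun92]{Bun92}
U.~Bunke.
\newblock Relative index theory.
\newblock {\em J. Funct. Anal.}, 105:63--76, 1992.

\bibitem[Car02]{Car02}
G.~Carron.
\newblock D\'eterminant relatif et la fonction Xi.
\newblock {\em Amer. J. Math.}, 124:307--352, 2002.

\bibitem[CGT82]{CGT82}
J.~Cheeger, M.~Gromov, and M.~Taylor.
\newblock Finite propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds.
\newblock {\em J. Differential Geom.}, 17:15--53, 1982.

\bibitem[Gil88]{Gil88}
P.~B. Gilkey.
\newblock Leading terms in the asymptotics of the heat equation.
\newblock In {\em Geometry of random motion}, volume~73 of {\em Contemp. Math.},
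pages 79--85. Amer. Math. Soc., 1988.

\bibitem[Ham82]{Ham82}
R.~S. Hamilton.
\newblock Three-manifolds with positive Ricci curvature.
\newblock {\em J. Differential Geom.}, 17:255--306, 1982.

\bibitem[Ham95]{Ham95}
R.~S. Hamilton.
\newblock A compactness property for solutions of the Ricci flow.
\newblock {\em Amer. J. Math.}, 117:545--572, 1995.

\bibitem[H\"or85]{Hor85}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators III}.
\newblock Springer, 1985.

\bibitem[HZ99]{HZ99}
A.~Hassell and S.~Zelditch.
\newblock Determinants of Laplacians in exterior domains.
\newblock {\em Internat. Math. Res. Notices}, (18):971--1004, 1999.

\bibitem[Kli59]{Kli59}
W.~Klingenberg.
\newblock Contributions to Riemannian geometry in the large.
\newblock {\em Ann. of Math.}, 69:654--666, 1959.

\bibitem[LWZ26]{LWZ26}
Y.~Li, Y.~Wu, and J.~Zhou.
\newblock Shortest closed geodesics on three-dimensional isospectral manifolds.
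\newblock Preprint, arXiv:2609.28380, 2026.

\bibitem[Mel83]{Mel83}
R.~B. Melrose.
\newblock Isospectral sets of drumheads are compact in $\mathcal C^\infty$.
\newblock MSRI preprint 048-83, 1983.

\bibitem[OPS88]{OPS88}
B.~Osgood, R.~Phillips, and P.~Sarnak.
\newblock Compact isospectral sets of surfaces.
\newblock {\em J. Funct. Anal.}, 80:212--234, 1988.

\bibitem[See64]{See64}
R.~T. Seeley.
\newblock Extension of $C^\infty$ functions defined in a half space.
\newblock {\em Proc. Amer. Math. Soc.}, 15:625--626, 1964.

\bibitem[Yaf92]{Yaf92}
D.~R. Yafaev.
\newblock {\em Mathematical scattering theory: general theory}, volume 105 of
{\em Transl. Math. Monogr.}
\newblock Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
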